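# A double-counting proof of Panzer's formula for the linear Ehrhart coefficient of a matroid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panzer showed that the Tutte polynomial of a matroid determines the linear coefficient of its Ehrhart polynomial. We prove his formula by counting lattice points along lines parallel to the coordinate axes. The proof uses only Ehrhart's theorem and the basic properties of the rank function. It needs no Minkowski sums, beta invariants or binomial summation identities.

## 1. Introduction

Let $M$ be a matroid of rank $r$ on a set $E$ of size $n\ge 1$. Its base polytope $P\subset\mathbb R^E$ is the convex hull of the indicator vectors of its bases.

*Ehrhart's theorem* [6] says that for a nonempty lattice polytope $F\subset\mathbb R^m$, the number $|tF\cap\mathbb Z^m|$ agrees with a polynomial in $t$ for all integers $t\geq 0$, including $t=0$. Write $\operatorname{ehr}_M(t)$ for this polynomial when $F=P$. Put $H_k=1+\frac12+\dots+\frac1k$ and $H_0=0$.

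**Theorem** (Panzer [11, Theorem 1]). *For every matroid on $n\ge1$ elements,*

$$
\operatorname{ehr}_M'(0)=rH_{n-1}-\sum_{\emptyset\subsetneq A\subsetneq E}\frac{r-\operatorname{rk}(A)}{(n-1)\binom{n-2}{|A|-1}}. \tag{1}
$$

The Tutte polynomial records the number of subsets of each size and rank, so it determines the right-hand side.

**Previous work.** To my knowledge, Panzer's is the only proof of (1) in the literature. It follows the method of Jochemko and Ravichandran [9] and has four ingredients:

1. The linear Ehrhart coefficient is additive under Minkowski sums [2, Corollary 23]. This rests on the multivariate extension of Ehrhart's theorem due to Bernstein and McMullen (see [10]).
2. By a theorem of Ardila, Benedetti and Doker [1], $P$ is a signed Minkowski sum of simplices whose coefficients are signed beta invariants of contractions of $M$.
3. The beta invariant is preserved by matroid duality on two or more elements.
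4. An alternating sum of binomial coefficients times harmonic numbers is evaluated in closed form.

**What is new.** The proof below uses none of these ingredients. Let $c(S)$ be the linear Ehrhart coefficient of the projection of $P$ to the coordinates in $S\subseteq E$. We show by double counting that

$$
\sum_{i\in S}\bigl(c(S)-c(S\setminus i)\bigr)=\lambda(S),
\qquad\text{where }\ \lambda(S)=\operatorname{rk}(S)+\operatorname{rk}(E\setminus S)-r. \tag{2}
$$

Averaged over sets of equal size, (2) telescopes to (1).

Section 2 contains this argument. It starts from three standard facts about $P$, which are proved in Section 3. Section 4 records that the same proof covers all lattice generalized permutohedra.

## 2. The proof

Write $x(A)=\sum_{i\in A}x_i$, and put

$$
f(A)=\operatorname{rk}(A),\qquad g(A)=r-\operatorname{rk}(E\setminus A).
$$

Then $g(A)\le x(A)\le f(A)$ for $x\in P$, and $\lambda=f-g$.

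For $S\subseteq E$, let $P_S\subset\mathbb R^S$ be the coordinate projection of $P$. It is a lattice polytope. Let $L_S(t)$ be its Ehrhart polynomial, so that $c(S)=L_S'(0)$.

Let $h$ be either $f$ or $g$. Given an integer $t\ge0$ and a point $x\in tP_S$, call a set $A\subseteq S$ *$h$-tight* at $x$ if $x(A)=t\,h(A)$. The three standard facts are:

- **(a)** $P_S=\{x\in\mathbb R^S: g(A)\le x(A)\le f(A)\text{ for all }A\subseteq S\}$.
- **(b)** The union $U_h(x)$ of all $h$-tight sets at $x$ is itself $h$-tight.
- **(c)** For every chain $\mathcal C$ of subsets of $S$, the face $F_{h,\mathcal C}=\{x\in P_S: x(A)=h(A)\text{ for all }A\in\mathcal C\}$ is nonempty.

Fix $S$. For integers $t\ge 0$, put

$$
X_t=tP_S\cap\mathbb Z^S,\qquad W_h(t)=\sum_{x\in X_t}h\bigl(U_h(x)\bigr).
$$

### Step 1. Count along lines

Let $i\in S$. The points of $tP_S$ lying over a given lattice point of $tP_{S\setminus i}$ form a nonempty segment $a\le x_i\le b$. By (a), $a$ and $b$ are integers, so the segment contains $1+b-a$ lattice points.

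Also by (a), a point $x$ is the top of its segment exactly when some $f$-tight set contains $i$, that is, when $i\in U_f(x)$. Likewise, $x$ is the bottom exactly when $i\in U_g(x)$. Adding up $b-a$ over all segments therefore gives

$$
L_S(t)-L_{S\setminus i}(t)=\sum_{x\in X_t:\ i\in U_f(x)}x_i\ -\sum_{x\in X_t:\ i\in U_g(x)}x_i .
$$

Now sum over $i\in S$. Each point $x$ contributes $x(U_f(x))-x(U_g(x))$, which equals $t\,f(U_f(x))-t\,g(U_g(x))$ by (b). Hence

$$
\sum_{i\in S}\bigl(L_S(t)-L_{S\setminus i}(t)\bigr)=t\,\bigl(W_f(t)-W_g(t)\bigr). \tag{3}
$$

### Step 2. Take the linear coefficient

At $t=0$ the only point is the origin, and every subset of $S$ is tight there. So $W_h(0)=h(S)$. Thus (2) follows by comparing coefficients of $t$ in (3), provided that $W_h(t)$ agrees with a polynomial for all integers $t\ge0$.

To see that it does, note that for $x\in X_t$,

$$
h\bigl(U_h(x)\bigr)=\sum_{\mathcal C}(-1)^{|\mathcal C|-1}\,h(\min\mathcal C),
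$$

where $\mathcal C$ runs over the nonempty chains of $h$-tight sets at $x$. Indeed, adding or removing the largest tight set $U_h(x)$ pairs off all these chains except $\{U_h(x)\}$. Paired chains have the same smallest member and opposite signs.

Summing over $x\in X_t$ gives

$$
W_h(t)=\sum_{\mathcal C}(-1)^{|\mathcal C|-1}\,h(\min\mathcal C)\,\bigl|tF_{h,\mathcal C}\cap\mathbb Z^S\bigr|,
$$

where $\mathcal C$ now runs over all nonempty chains of subsets of $S$. This holds at $t=0$ too, because each $F_{h,\mathcal C}$ is nonempty by (c). Faces of $P_S$ are lattice polytopes, so the right-hand side is a polynomial by Ehrhart's theorem. This proves (2).

### Step 3. Average

Let $c_k$, $\lambda_k$ and $d_k$ be the averages of $c(S)$, $\lambda(S)$ and $r-\operatorname{rk}(S)$ over the $k$-element subsets $S$ of $E$. Averaging (2) gives

$$
k\,(c_k-c_{k-1})=\lambda_k\qquad(1\le k\le n).
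$$

We have $c_0=0$, since $P_\emptyset$ is a point. Also $c_n=\operatorname{ehr}_M'(0)$ and $\lambda_n=0$. Therefore

$$
\operatorname{ehr}_M'(0)=\sum_{k=1}^{n-1}\frac{\lambda_k}{k}. \tag{4}
$$

Substituting $\lambda_k=r-d_k-d_{n-k}$ gives

$$
\operatorname{ehr}_M'(0)=rH_{n-1}-\sum_{k=1}^{n-1}\Bigl(\frac1k+\frac1{n-k}\Bigr)d_k .
$$

This is (1), because $d_k$ is an average of $\binom nk$ terms and

$$
\Bigl(\frac1k+\frac1{n-k}\Bigr)\frac1{\binom nk}=\frac{(k-1)!\,(n-k-1)!}{(n-1)!}=\frac1{(n-1)\binom{n-2}{k-1}}. \qquad\blacksquare
$$

## 3. Proofs of the standard facts

Facts (a)–(c) belong to the theory of polymatroids and generalized polymatroids [5, 7]. They follow from submodularity of the rank function and the greedy property:

> **(G)** For every chain of subsets of $E$, there is a point $v\in P$ with $v(A)=f(A)$ for every $A$ in the chain.

To obtain $v$, take a basis of the smallest set in the chain. Extend it successively to bases of the larger sets and finally of $E$, and take its indicator vector. Note also that for $v\in P$, the equations $v(E\setminus A)=f(E\setminus A)$ and $v(A)=g(A)$ are equivalent.

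*Proof of (c).* Apply (G) to $\mathcal C$ if $h=f$, and to the chain of complements in $E$ if $h=g$. Then project $v$ to $\mathbb R^S$. ∎

*Proof of (b).* The empty set is tight. If $A$ and $B$ are $f$-tight at $x$, then

$$
tf(A)+tf(B)=x(A\cup B)+x(A\cap B)\le tf(A\cup B)+tf(A\cap B)\le tf(A)+tf(B).
$$

Equality holds throughout, so $A\cup B$ is $f$-tight. For the supermodular function $g$, reverse both inequalities. ∎

*Proof of (a).* The inclusion $\subseteq$ is clear. Conversely, let $x\in\mathbb R^S$ satisfy the inequalities. Since $P_S$ is closed and convex, it suffices to find, for each $w\in\mathbb R^S$, a point $v\in P$ with $w\cdot x\le w\cdot v|_S$.

Decompose $w$ into level sets:

$$
w=\sum_j\alpha_j\mathbf 1_{A_j}-\sum_k\beta_k\mathbf 1_{B_k},\qquad \alpha_j,\beta_k>0,
$$

where the $A_j$ have the form $\{i:w_i\ge\theta\}$ and the $B_k$ have the form $\{i:w_i\le-\theta\}$, with $\theta>0$. Every $A_j$ is disjoint from every $B_k$, so the sets $A_j$ and $E\setminus B_k$ together form a chain. By (G), there is $v\in P$ with

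$$
v(A_j)=f(A_j)\ge x(A_j)\quad\text{and}\quad v(B_k)=g(B_k)\le x(B_k)
$$

for all $j$ and $k$. Hence $w\cdot x\le w\cdot v|_S$. ∎

## 4. Remarks

**An example.** For the graphic matroid of $K_4$, we have $(\lambda_1,\dots,\lambda_5)=(1,2,\frac{13}5,2,1)$. Formula (4) gives $1+1+\frac{13}{15}+\frac12+\frac15=\frac{107}{30}$, the value computed in [4].

**Generalized permutohedra.** A lattice generalized permutohedron is a polytope

$$
P=\{x\in\mathbb R^E: x(E)=f(E),\ x(A)\le f(A)\text{ for all }A\subseteq E\},
$$

where $f:2^E\to\mathbb Z$ is submodular and $f(\emptyset)=0$. By Edmonds' greedy theorem [5], such a $P$ is a lattice polytope and satisfies (G). These properties and submodularity are all that we used. So (1), (2) and (4) hold for $P$, with $f$ in place of $\operatorname{rk}$.

By (G), $\lambda(A)=\max_P x(A)-\min_P x(A)$ is a width of $P$. If $P\subsetneq P'$ are lattice generalized permutohedra, then no width decreases from $P$ to $P'$. At least one increases, since the maxima determine the polytope. Hence (4) gives:

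**Corollary.** *The linear Ehrhart coefficient is strictly increasing under inclusion of lattice generalized permutohedra.*

Comparing $P$ with one of its vertices recovers the nonnegativity of this coefficient, due to Jochemko–Ravichandran [9] and Castillo–Liu [3]. For matroids, we can also compare $P$ with the base polytope of the uniform matroid of the same size and rank. This recovers the extremal cases in [11, Corollary 3]: the coefficient is smallest exactly when $M$ has one basis, and largest exactly when $M$ is uniform.

**Sources of the ideas.** Step 1 is a lattice analogue of the classical formula for the volume of a polytope as a signed sum of pyramids over its facets. The pairing of chains in Step 2 is the usual cancellation for a poset with a greatest element, familiar from P. Hall's formula for the Möbius function. Equation (2) says that $c$ is the potential of the cooperative game $\lambda$ in the sense of Hart and Mas-Colell [8], and the expression in (4) is their formula for a potential.
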